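\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{From local flips to unbroken symmetries:\\ Goldstone's theorem without currents}
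\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, in algebraic quantum field theory in any dimension, that a mass gap prevents connected groups of internal symmetries from being spontaneously broken. Nothing is assumed about the action of the group except continuity. The theory is required to be additive and to admit a local flip which only slightly enlarges localization regions. Such flips exist for free scalar fields and for all invertible nets. An example shows that they cannot be replaced by the split property or by energy nuclearity.
\end{abstract}

\section{Introduction}\label{sec:intro}

According to Goldstone's theorem \cite{GSW}, a continuous internal symmetry cannot be spontaneously broken in a theory with a mass gap. The classical rigorous proofs \cite{KRS,ES} start from a conserved current which generates the symmetry. Their lattice counterparts \cite{LPW,Has} start from a charge density. In the algebraic approach, however, a symmetry is just an automorphism of the net of local algebras, and currents need not exist \cite{HO,BCM}. The split property provides local generators \cite{BDL}, but it says nothing about their domains or about their growth with the localization region.

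The basic work on Goldstone's theorem in the absence of currents is due to Buchholz, Doplicher, Longo and Roberts \cite{BDLR}. They consider the derivation $\delta$ generating a one-parameter group of symmetries, and restrict its vacuum expectation $\omega\circ\delta$ to larger and larger double cones. Their theorem holds under growth conditions on these restrictions. They also show that symmetries violating the conditions can be broken in spite of a mass gap. The conditions have to be verified for each symmetry separately, and they concern the very functional which is to be proved zero. This leaves the problem of finding a local property \emph{of the theory} which forces \emph{all} of its continuous symmetries to obey Goldstone's theorem.

Here we show that a sharpened form of the split property has this effect. Let $B(x,l)\subset\R^s$, $s\ge1$, be the open ball with centre $x$ and radius $l$. Let $O(a,x,l)\subset\R^{1+s}$ be the open double cone whose base is $B(x,l)$ at time $a$, and put $O_l:=O(0,0,l)$. We deal with a net $O\to\sF(O)$ of von Neumann algebras on a Hilbert space $\sH$, indexed by these double cones, with the following properties.
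\begin{itemize}
\item[(i)] The net is isotonous, local and irreducible. It is covariant under a strongly continuous unitary representation of the translations, which fixes a unit vector $\Omega$. We write $\omega:=\langle\Omega,\cdot\,\Omega\rangle$, and $\tau_a:=\Ad e^{iaH}$ for the time translations.
\item[(ii)] (\emph{mass gap}) $\ker H=\C\Omega$, and the spectrum of $H$ lies in $\{0\}\cup[m,\infty)$ for some $m>0$.
\item[(iii)] (\emph{additivity}) If the balls $B(x_j,l_j)$, $j=1,\dots,n$, cover the closure of $B(x,l)$, then $\sF(O(0,x,l))\subset\bigvee_j\sF(O(0,x_j,l_j))$.
\item[(iv)] (\emph{sharp flips}) For each $\eta>0$ there are $R>0$, a separable Hilbert space $\sK\neq\{0\}$ and a unitary $W\in\sF(O_{2R})\vt B(\sK)$ such that
\begin{align}
W\big(\sF(O_R)\otimes1\big)W^*&\subset1\otimes B(\sK),\label{eq:flip}\\
W\big(\sF(O(0,x,l))\otimes1\big)W^*&\subset\sF(O(0,x,l+\eta R))\vt B(\sK),\qquad x\in\R^s,\ l>0.\label{eq:sharp}
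\end{align}
\end{itemize}
A unitary satisfying \eqref{eq:flip} exists whenever the split property holds, since one can flip an intermediate type I factor with a copy of itself \cite{DL}. It is a variant of the semi-local flips of Morsella and Tomassini \cite{MT}. The additional requirement is \eqref{eq:sharp}, and we shall use it for a single value of $\eta$, depending only on $s$.

Property (iv) holds for every net which is \emph{invertible} in the sense of Jones, Sopenko and Thorngren \cite{JST}, that is, a tensor factor of a lattice of type I factors up to a bounded loss of localization. These authors conjecture that every genuine relativistic quantum field theory is invertible.

An \emph{internal symmetry} is an automorphism of $\sF_{\rm loc}:=\bigcup_O\sF(O)$ which maps each $\sF(O)$ onto itself and commutes with the translations. An action $g\to\alpha_g$ of a topological group by internal symmetries is \emph{continuous} if $g\to\varphi\circ\alpha_g$ is norm continuous for every normal functional $\varphi$ on every $\sF(O)$. For locally compact groups this is the same as weak continuity of the functions $g\to\alpha_g(F)$. Our main result, theorem~\ref{thm:main}, says that under (i)--(iv) \emph{the stabilizer of $\omega$ is open in any continuously acting group}. Connected groups are therefore unbroken. Neither Lorentz covariance nor a phase space condition is needed.

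To see where the difficulty lies, suppose for a moment that $\sF$ is a lattice system, and let $S(\Lambda)$ exchange two copies of it on the sites of a bounded set $\Lambda$. The unitary
\begin{equation}\label{eq:idea}
u(\Lambda)=(\alpha\otimes{\rm id})\big(S(\Lambda)\big)\,S(\Lambda)
\end{equation}
implements $\alpha\otimes\alpha^{-1}$ well inside $\Lambda$. Flips were used in this way to localize generators of symmetries in \cite{MT}, and to localize cellular automata in \cite{ANW}. If $\alpha$ is near the identity, $u(\Lambda)\Omega$ is near $\Omega$ for sets $\Lambda$ of a given size. But the error grows with $\Lambda$, whereas invariance of the vacuum requires arbitrarily large sets.

For a charge with a well behaved density, the vacuum fluctuations can be removed by a time average, which modifies the charge only near $\partial\Lambda$ \cite{KRS,Has,BBDF}. We have no generator to average. Instead we correct the unitaries near $\partial\Lambda$ so that the error cancels to first order. The corrected unitaries have the same locality properties as the original ones, on a larger length scale, and so the correction can be repeated. This is a quadratically convergent scheme of the kind used for gapped Hamiltonians in \cite{BHM}. What makes the repetition possible is that we let $u$ depend on a curved time slice as well as on $\Lambda$.

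Section~\ref{sec:cutoff} contains the iteration, which uses only locality and the gap. In section~\ref{sec:main} we build its starting point from a sharp flip, prove the main theorem, and give two examples showing that the split property and energy nuclearity do not suffice. Appendix~\ref{app:flip} verifies (iv) for invertible nets and for the free scalar field.

\section{Cut-off families and their vacuum fluctuations}\label{sec:cutoff}

In this section $O\to\sA(O)$ is any isotonous and local net which is covariant under time translations $\tau_a=\Ad e^{iaH}$, where $H$ and $\Omega$ satisfy (ii). The letter $C$ stands for constants depending only on $s$.

For $0\le\kappa\le1/2$, let $\sT_\kappa$ be the set of functions $t:\R^s\to\R$ with $|t(x)-t(y)|\le\kappa|x-y|$. Put $\sA_t(x,l):=\sA(O(t(x),x,l))$; the same notation will be used for other nets. For $t,t'\in\sT_\kappa$, isotony and locality give
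\begin{gather}
\sA_t(y,l)\subset\sA_t\big(x,l+\tfrac32|x-y|\big),\qquad \sA_{t'}(x,l)\subset\sA_t\big(x,l+|t(x)-t'(x)|\big),\label{eq:incl}\\
[\sA_t(x,l),\sA_t(y,l')]=0\quad\text{if }|x-y|\ge2(l+l').\label{eq:comm}
\end{gather}
Fredenhagen's cluster theorem \cite{Fre} states that, under (ii), bounded operators with $[\tau_a(A),A']=0$ for $|a|\le L$ satisfy
\begin{equation}\label{eq:cluster}
|\omega(AA')-\omega(A)\omega(A')|\le e^{-mL}\|A\|\,\|A'\|.
\end{equation}
This applies to $A\in\sA_t(x,l)$ and $A'\in\sA_t(x,l+L)'$.

For a unitary $w$ we set
\[
d(w):=\big(1-|\omega(w)|^2\big)^{1/2},\qquad [w]:=\overline{\omega(w)}\,\big(w-\omega(w)1\big).
\]
Neither changes when $w$ is multiplied by a phase. Let $P^\perp$ be the projection onto $\{\Omega\}^\perp$. Then $d(w)=\|P^\perp w\Omega\|$, and $2d(w)$ is the norm distance between the vector states of $w\Omega$ and $\Omega$ on all bounded operators. Hence $d(w^*)=d(w)$ and $d(vw)\le d(v)+d(w)$. Since $[w]\Omega=\overline{\omega(w)}P^\perp w\Omega$, we have $\|[w]\Omega\|\le d(w)$ and
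\begin{equation}\label{eq:lin1}
\|[w]\Omega-P^\perp w\Omega\|\le\|(w-1)\Omega\|^2.
\end{equation}
If the phase is chosen so that $\omega(w)\ge0$, then $1-\omega(w)\le d(w)^2$, and therefore
\begin{equation}\label{eq:lin2}
\|(w-1)\Omega\|\le\sqrt2\,d(w),\qquad\|w\Omega-\Omega-[w]\Omega\|\le2d(w)^2.
\end{equation}

The next definition describes a symmetry which has been cut off along the boundary of $\Lambda$ on the time slice $t$.

\begin{definition}\label{def:cutoff}
A \emph{cut-off family of range $L$ and slope $\kappa$} assigns a unitary $u(\Lambda,t)$ to each bounded set $\Lambda\subset\R^s$ and each $t\in\sT_\kappa$, subject to three conditions.
\begin{itemize}
\item[(a)] $u(\emptyset,t)=1$, and $u(\Lambda,t+a)=\tau_a(u(\Lambda,t))$ for $a\in\R$.
\item[(b)] If the symmetric difference $\Lambda\triangle\Lambda'$ lies in $B(x,L)$, then $u(\Lambda,t)^*u(\Lambda',t)$ belongs to $\sA_t(x,2L)$ and is determined by the restrictions of $\Lambda$, $\Lambda'$ and $t$ to $B(x,2L)$.
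\item[(c)] $u(\Lambda,t)=u(\Lambda,t')$ if $t(y)=t'(y)$ for all $y$ such that $B(y,L)\not\subset\Lambda$.
\end{itemize}
The \emph{defect} of the family is the supremum of $d(u(\Lambda,t))$ over all $t\in\sT_\kappa$ and all $\Lambda$ contained in some ball of radius $2L$.
\end{definition}

Let $u$ be such a family, with defect $\eps$. We call the unitary in (b) an \emph{elementary factor at $x$}. It is unchanged if $\Lambda$ and $\Lambda'$ are intersected with $B(x,2L)$, so $d\le2\eps$ for every elementary factor.

For arbitrary $\Lambda,\Lambda'$, cover $\Lambda\triangle\Lambda'$ by the balls of radius $L$ around a maximal $L$-separated subset, and change the set in one ball at a time. This shows that \emph{$u(\Lambda,t)^*u(\Lambda',t)$ is a product of elementary factors at points of $\Lambda\triangle\Lambda'$}. If $\Lambda\triangle\Lambda'$ lies in a ball of radius $cL$, there are at most $(2c+1)^s$ of them.

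We fix the integers
\begin{gather*}
c_0=2s+8,\qquad c_1=2c_0+6,\qquad c_2=2c_1,\qquad c_3=c_2+1,\\
c_4=c_2+(4c_3)^{s+1},\qquad c_5=c_4+2c_3+4,\qquad K=5c_5,
\end{gather*}
and write
\[
\Lambda_x:=\Lambda\cap B(x,c_1L),\qquad\psi(\Lambda,t):=[u(\Lambda,t)]\Omega.
\]
By the preceding remarks,
\begin{equation}\label{eq:crude}
d(u(\Lambda,t))\le C\eps\quad\text{if $\Lambda$ lies in a ball of radius $2KL$.}
\end{equation}
We first show that, to leading order, the response of $\psi$ to a local deformation of the time slice is local.

\begin{lemma}\label{lem:increment}
Let $\Lambda$ lie in a ball of radius $2KL$. Let $t,t'\in\sT_\kappa$ agree outside $B(x,(s+1)L)$ and satisfy $|t-t'|\le L$. Then
\[
\big\|\psi(\Lambda,t')-\psi(\Lambda,t)-\psi(\Lambda_x,t')+\psi(\Lambda_x,t)\big\|\le C\big(\eps^2+e^{-mL/2}\big).
\]
\end{lemma}

\begin{proof}
Put $v:=u(\Lambda_x,t)$, $g:=v^*u(\Lambda_x,t')$ and $h:=v^*u(\Lambda,t)$. The unitary $h$ is a product of elementary factors at distance at least $c_1L$ from $x$. So it is the same for $t$ and $t'$, and by \eqref{eq:comm} it commutes with $\sA_t(x,(c_0+1)L)$. The four unitaries occurring in the statement are thus $vgh$, $vh$, $vg$ and $v$.

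For $\Lambda^0:=\Lambda_x\setminus B(x,(s+3)L)$ we have in the same way $u(\Lambda^0,t)=u(\Lambda^0,t')$. Hence
\[
g=\big(u(\Lambda_x,t)^*u(\Lambda^0,t)\big)\big(u(\Lambda^0,t')^*u(\Lambda_x,t')\big)
\]
is a product of elementary factors at points of $B(x,(s+3)L)$, and \eqref{eq:incl} gives $g\in\sA_t(x,c_0L)$.

Multiply $v$, $g$, $h$ by phases so that their vacuum expectations become nonnegative. By \eqref{eq:crude} and \eqref{eq:lin2}, each of them then moves $\Omega$ by at most $C\eps$. By \eqref{eq:lin1}, the vector to be estimated is within $C\eps^2$ of $P^\perp v(g-1)(h-1)\Omega$. Finally \eqref{eq:cluster} yields
\[
\|(g-1)(h-1)\Omega\|^2=\omega\big(|g-1|^2|h-1|^2\big)\le C\eps^4+16e^{-mL}.\qedhere
\]
\end{proof}

A local operator $X$ with $X\Omega$ small need not be small in norm. The next lemma will let us create nearly the same vector with a skew-adjoint operator which is small in norm, at the price of a larger localization region. It belongs to the circle of ideas around Uhlmann's transition probability \cite{Uhl}.

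\begin{lemma}\label{lem:create}
Let $M$ be a von Neumann algebra, $\Omega$ a unit vector and $\xi$ a vector of norm $\lambda$. Suppose that
\[
|\langle\xi,A'\Omega\rangle|\le\delta\|A'\|,\qquad|\langle\xi,A'\xi\rangle-\lambda^2\langle\Omega,A'\Omega\rangle|\le\delta\|A'\|,\qquad A'\in M'.
\]
Then there is $k=-k^*\in M$ with $\|k\|\le2\lambda$ and $\|k\Omega-\xi\|\le(2+\lambda)\sqrt\delta$.
\end{lemma}

\begin{proof}
Denote the two vector functionals by $\omega_\Omega$ and $\omega_\xi$. The positive part of $\omega_\xi-\lambda^2\omega_\Omega$ on $M'$ has norm at most $\delta$. Let $\pi$ be its GNS representation, with cyclic vector $\zeta$. Then
\[
\lambda A'\Omega\oplus\pi(A')\zeta\mapsto A'\xi,\qquad A'\in M',
\]
is a contraction. Extended by continuity, and by zero on the orthogonal complement of its domain, it intertwines ${\rm id}\oplus\pi$ with ${\rm id}$. Its restriction to the first summand is therefore a contraction $Y\in M$, and $\|\lambda Y\Omega-\xi\|\le\|\zeta\|\le\sqrt\delta$.

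Next, let $\Omega_+$ and $\xi_+$ represent $\omega_\Omega|_M$ and $\omega_\xi|_M$ in the natural cone of a standard form of $M$. The partial isometries $v:A\Omega\mapsto A\Omega_+$ and $w:A\xi\mapsto A\xi_+$, $A\in M$, are intertwiners. So $w^*v\in M'$, and $\langle\xi_+,\Omega_+\rangle=\langle\xi,w^*v\Omega\rangle\le\delta$. The Powers--St\o rmer inequality \cite[Lemma 2.10]{Haa} gives
\[
\|(\omega_\Omega-\omega_\xi)|_M\|\ge\|\Omega_+-\xi_+\|^2\ge1+\lambda^2-2\delta.
\]
The left hand side equals $(\omega_\Omega-\omega_\xi)(2p-1)$, where $p\in M$ is the support of the positive part of $(\omega_\Omega-\omega_\xi)|_M$. It follows that $\|(1-p)\Omega\|^2+\|p\xi\|^2\le\delta$.

Now $k:=\lambda\big((1-p)Y-Y^*(1-p)\big)$ has the required properties, because
\[
k\Omega-\xi=(1-p)(\lambda Y\Omega-\xi)-p\xi-\lambda Y^*(1-p)\Omega.\qedhere
\]
\end{proof}

We come to the step which improves the defect.

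\begin{proposition}\label{prop:step}
There is a constant $C_*\ge1$, depending only on $s$, with the following property. Let $u$ be a cut-off family of slope $\kappa>0$, range $L\ge s/\kappa^2$ and defect $\eps$. Then there is a cut-off family $u'$ of slope $\kappa':=\kappa-\sqrt{s/L}$, range $L':=KL$ and defect
\begin{equation}\label{eq:step}
\eps'\le C_*\big(\eps^2+\delta(L)\big),\qquad\delta(L):=e^{-mL/2}+\frac1{m\sqrt L}.
\end{equation}
Moreover, $u'(\Lambda,0)u(\Lambda,0)^*$ commutes with $\sA(O_l)$ whenever $B(0,l+L')\subset\Lambda$.
\end{proposition}

\begin{proof}
\emph{Construction.} For $x\in L\Z^s$ put
\[
\varphi_x(y):=\prod_{i=1}^s\max\{0,1-|y_i-x_i|/L\},\qquad\Phi_x:=\sum_{x'<x}\varphi_{x'},
\]
where $L\Z^s$ is ordered lexicographically. The $\varphi_x$ form a partition of unity, and $\varphi_x$ vanishes outside $B(x,(s+1)L)$. Any partial sum of them takes values in $[0,1]$ and has Lipschitz constant at most $\sqrt s/L$. Hence, for $t\in\sT_{\kappa'}$ and $0\le a\le\sqrt L$, the functions $t+a\Phi_x$ and $t+a\Phi_x+a\varphi_x$ belong to $\sT_\kappa$. Note that $\sqrt L\le L$.

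To avoid questions of measurability, fix a state $\mathsf M$ on the algebra of all bounded functions of $a\in[0,\sqrt L]$ which extends the normalized integral of continuous functions. We apply it weakly to bounded vector or operator valued functions. Define
\[
X_x(\Lambda,t):=\mathsf M\Big([u(\Lambda_x,t+a\Phi_x)]-[u(\Lambda_x,t+a\Phi_x+a\varphi_x)]\Big).
\]
Then $\omega(X_x)=0$, $\|X_x\|\le4$, and $\|X_x\Omega\|\le C\eps$ by \eqref{eq:crude}. Writing $u(\Lambda_x,\cdot)$ as a product of elementary factors and using \eqref{eq:incl}, we see that $X_x\in\sA_t(x,c_2L)$. Furthermore:
\begin{itemize}
\item[(1)] $X_x(\Lambda,t)$ is determined by the restrictions of $\Lambda$ and $t$ to $B(x,c_2L)$;
\item[(2)] $X_x(\Lambda,t+b)=\tau_b(X_x(\Lambda,t))$ for $b\in\R$;
\item[(3)] $X_x(\Lambda,t)=0$ unless $B(x,c_1L)$ meets both $\Lambda$ and its complement.
\end{itemize}
Property (3) follows from (a) if $\Lambda_x=\emptyset$, and from (c) if $\Lambda_x=B(x,c_1L)$.

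Let $X\in\sA(O(0,x,c_2L))$ satisfy $\omega(X)=0$ and $\|X\|\le4$. By \eqref{eq:cluster}, applied to $X^*$ and $X^*X$, lemma~\ref{lem:create} can be used with $M=\sA(O(0,x,c_3L))$, $\xi=X\Omega$ and $\delta=16e^{-mL}$. For each $x$ and each such $X$ choose, once and for all, an operator $\mathbf k_x(X)$ as in that lemma. Put
\[
k_x(\Lambda,t):=\tau_{t(x)}\Big(\mathbf k_x\big(\tau_{-t(x)}(X_x(\Lambda,t))\big)\Big)\in\sA_t(x,c_3L).
\]
These skew-adjoint operators inherit (1)--(3), and
\begin{equation}\label{eq:k}
\|k_x\|\le C\eps,\qquad\|k_x\Omega-X_x\Omega\|\le24e^{-mL/2}.
\end{equation}

By \eqref{eq:comm}, $k_x(\Lambda,t)$ and $k_y(\Lambda',t)$ commute if $|x-y|\ge4c_3L$. Enumerate the $J:=(4c_3)^s$ cosets of $4c_3L\Z^s$ in $L\Z^s$. Let $V_j(\Lambda,t)$ be the product of the commuting unitaries $e^{-k_x(\Lambda,t)}$ over the $j$-th coset. Only finitely many of them differ from $1$. We define
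\[
V:=V_1\cdots V_J,\qquad u'(\Lambda,t):=V(\Lambda,t)\,u(\Lambda,t).
\]

\emph{Conditions (a) and (c), and the last assertion.} Condition (a) follows from (2) and (3). By (1) and (3), $V(\Lambda,t)$ depends on $t$ only at points at distance less than $(c_1+c_2)L\le L'$ from the complement of $\Lambda$. This gives (c). If $B(0,l+L')\subset\Lambda$ and $k_x(\Lambda,0)\ne0$, then $|x|\ge l+L'-c_1L\ge l+c_3L$. So $V(\Lambda,0)$ commutes with $\sA(O_l)$.

\emph{Condition (b).} Let $\Lambda\triangle\Lambda'\subset B(z,L')$, and omit $t$ from the notation. By (1), $k_x(\Lambda)=k_x(\Lambda')$ for $|x-z|\ge L'+c_2L$. In the product
\[
Y:=V_J(\Lambda)^*\cdots V_1(\Lambda)^*\,V_1(\Lambda')\cdots V_J(\Lambda')
\]
we cancel factors, starting from the middle. In the $j$-th pair of layers, the factors with $|x-z|\ge L'+(c_2+4c_3j)L$ commute with everything that remains of the earlier layers, so they cancel. Thus $Y$ is unchanged if all factors with $|x-z|\ge L'+c_4L$ are deleted.

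Put $\Lambda^0:=\Lambda\setminus B(z,L'+c_5L)=\Lambda'\setminus B(z,L'+c_5L)$. The unitary $u(\Lambda^0)$ is a product of elementary factors at points of $\Lambda^0$, and so commutes with $Y$ by \eqref{eq:comm}. Therefore
\[
u'(\Lambda)^*u'(\Lambda')=\big(u(\Lambda)^*u(\Lambda^0)\big)\,Y\,\big(u(\Lambda^0)^*u(\Lambda')\big).
\]
The right hand side is a product of factors attached to points $y\in B(z,L'+c_5L)$. Each lies in $\sA_t(y,c_3L)$ and is determined by the data in $B(y,c_2L)$. Since $c_3L+\frac32(L'+c_5L)\le2L'$, condition (b) follows from \eqref{eq:incl}.

\emph{The defect.} Let $\Lambda\subset B(z,2L')$ and $t\in\sT_{\kappa'}$. Let $x_1<\dots<x_n$ be the points of $L\Z^s$ in $B(z,2L'+c_1L)$. Then $n\le C$, and $k_x=0$ for all other $x$.

The unitary $u(\Lambda,\cdot)$ depends on the time slice only over $B(z,2L'+2L)$. On this ball $\Phi_{x_1}=0$, $\Phi_{x_{i+1}}=\Phi_{x_i}+\varphi_{x_i}$ and $\Phi_{x_n}+\varphi_{x_n}=1$. Using (a) we get
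\[
\sum_{i=1}^n\Big(\psi(\Lambda,t+a\Phi_{x_i})-\psi(\Lambda,t+a\Phi_{x_i}+a\varphi_{x_i})\Big)=(1-e^{iaH})\psi(\Lambda,t).
\]
We replace $\Lambda$ by $\Lambda_{x_i}$ in the $i$-th term, at the cost given by lemma~\ref{lem:increment}, and then apply $\mathsf M$. The vector $\psi(\Lambda,t)$ is orthogonal to $\Omega$ and has norm at most $1$. By the gap,
\[
\Big\|\frac1{\sqrt L}\int_0^{\sqrt L}e^{iaH}\psi(\Lambda,t)\,da\Big\|\le\frac2{m\sqrt L}.
\]
Together with \eqref{eq:k}, this shows that
\begin{equation}\label{eq:cancel}
\Big\|\sum_ik_{x_i}\Omega-\psi(\Lambda,t)\Big\|\le C\big(\eps^2+\delta(L)\big).
\end{equation}

By \eqref{eq:k}, $\|V(\Lambda,t)-1+\sum_ik_{x_i}\|\le C\eps^2$. By \eqref{eq:lin2} and \eqref{eq:crude}, $u(\Lambda,t)\Omega$ is, up to a phase, within $C\eps^2$ of $\Omega+\psi(\Lambda,t)$, and $\|\psi(\Lambda,t)\|\le C\eps$. So, up to a phase, $u'(\Lambda,t)\Omega$ is within $C\eps^2$ of $\Omega+\psi(\Lambda,t)-\sum_ik_{x_i}\Omega$. Now \eqref{eq:cancel} gives \eqref{eq:step}.
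\end{proof}

\begin{proposition}\label{prop:iterate}
Let $0<\kappa\le1/2$ and $\eps_*:=1/(2C_*)$. There is $L_*$, depending only on $s$, $m$ and $\kappa$, such that every cut-off family $u$ of slope $\kappa$, range $L\ge L_*$ and defect at most $\eps_*$ satisfies
\[
\lim_{j\to\infty}\omega\big(u(B_j,0)^*A\,u(B_j,0)\big)=\omega(A),\qquad B_j:=B(0,2K^jL),
\]
for all $A\in\bigcup_O\sA(O)$.
\end{proposition}

\begin{proof}
Choose $L_*$ so large that $\sum_{j\ge0}\sqrt{s/(K^jL_*)}<\kappa$ and $C_*\delta(L_*)\le\eps_*/2$. Starting from $u_0=u$, proposition~\ref{prop:step} can then be applied indefinitely. It produces families $u_j$ of range $L_j=K^jL$. By induction their defects satisfy
\[
\eps_j\le\eps_*,\qquad\eps_{j+1}\le\tfrac12\eps_j+C_*\delta(L_j),
\]
so $\eps_j\to0$. By the last assertion of that proposition, $u_j(B_j,0)u(B_j,0)^*$ commutes with $\sA(O_{L_j})$. For large $j$ this algebra contains $A$, and then
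\[
\big|\omega\big(u(B_j,0)^*A\,u(B_j,0)\big)-\omega(A)\big|=\big|\omega\big(u_j(B_j,0)^*A\,u_j(B_j,0)\big)-\omega(A)\big|\le2\eps_j\|A\|.\qedhere
\]
\end{proof}

\section{Invariance of the vacuum under continuous symmetries}\label{sec:main}

We return to a net $\sF$ satisfying (i)--(iv). Put
\[
q:=\lceil12\sqrt s\,\rceil,\qquad D:=q^s,\qquad\eta:=\frac1{6(D+1)},\qquad\kappa:=\frac\eta6,
\]
and take $R$, $\sK$, $W$ as in (iv) for this $\eta$. We choose the unit of length so that $R=\sqrt s$. Every point of $\R^s$ is then within $R/2$ of $\Z^s$. We set $r:=\eta R$.

Attach a copy $\sK_x$ of $\sK$ to each $x\in\Z^s$. Fix a unit vector $e\in\sK$, form $\bigotimes_x\sK_x$ with respect to $e$, and give each site the Hamiltonian $m(1-|e\rangle\langle e|)$. For bounded $E\subset\R^s$ put $\sL(E):=B\big(\bigotimes_{x\in E\cap\Z^s}\sK_x\big)$, and let $\sL_{\rm loc}$ be the union of these algebras. We enlarge the net and then double it:
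\[
\sM(O(a,x,l)):=\sF(O(a,x,l))\vt\sL(B(x,l)),\qquad\sA(O):=\sM(O)\vt\sM(O).
\]
Both nets are isotonous, local and covariant under $\R\times\Z^s$. With the product vacuum and the sum of the Hamiltonians they satisfy (ii), so section~\ref{sec:cutoff} applies to $\sA$. We keep the symbols $\Omega$, $\omega$, $\tau$ for the enlarged systems.

Let $W_x$ be the translate of $W$ by $x\in\Z^s$, acting on $\sH\otimes\sK_x$. For $t\in\sT_\kappa$ put
\[
W_x(t):=\tau_{t(x)}(W_x)\in\sM_t(x,2R).
\]
This unitary satisfies the translates of \eqref{eq:flip} and \eqref{eq:sharp} by $(t(x),x)$. Enumerate the $D$ cosets of $q\Z^s$ in $\Z^s$. Within a coset the $W_x(t)$ commute, and all but finitely many of them commute with any given local algebra. So the product of the $\Ad W_x(t)$ over the $j$-th coset defines an automorphism $\gamma_{t,j}$ of $\bigcup_O\sM(O)$, normal on each local algebra. Set
\[
\gamma_t:=\gamma_{t,D}\circ\dots\circ\gamma_{t,1}.
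\]
This automorphism moves the whole field algebra into the auxiliary lattice.

\begin{lemma}\label{lem:move}
$\gamma_t(\sF_{\rm loc})\subset\sL_{\rm loc}$ for every $t\in\sT_\kappa$.
\end{lemma}

\begin{proof}
We first follow the algebra $\sF_t(y,2r)$, $y\in\R^s$, through the layers. We claim that after $j$ layers its image lies in $\sF_t(y,l_j)\vt\sL(E_j)$, where $l_j=(2+3j)r$ and $E_j$ is a finite subset of the first $j$ cosets. Note that $l_j+r\le R/2$ for $j\le D$.

Assume the claim for $j$. The unitaries of the next layer commute with $\sL(E_j)$. By \eqref{eq:comm}, $W_x(t)$ also commutes with $\sF_t(y,l_j)$ unless $|x-y|<6R$. Since $q\ge12R$, this inequality holds for at most one $x$ in the coset. For that $x$ we have $|t(x)-t(y)|\le6\kappa R=r$, so
\begin{equation}\label{eq:retime}
\sF_t(y,l_j)\subset\sF(O(t(x),y,l_j+r)).
\end{equation}
By \eqref{eq:sharp}, $\Ad W_x(t)$ increases the radius by $r$. Returning to the time $t(y)$ costs a further $r$. This proves the claim.

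Now take $x\in\Z^s$ with $|x-y|\le R/2$. When its layer is reached, the right hand side of \eqref{eq:retime} is contained in $\sF_t(x,R)$. By \eqref{eq:flip}, the image after this layer lies in $\sL(E_j\cup\{x\})$. The later layers leave it fixed. Thus $\gamma_t(\sF_t(y,2r))\subset\sL(E)$ for a finite set $E$.

As $\gamma_t$ is locally normal, it remains to show that each $\sF(O)$ lies in the algebra generated by finitely many $\sF_t(y,2r)$. By (iii) we may assume $O=O(a,y,r)$. Call $b:=|a-t(y)|$ its height. If $b\le r$, then $\sF(O)\subset\sF_t(y,2r)$. Otherwise $\sF(O)\subset\sF_t(y,2b)$. By (iii), the latter lies in the algebra generated by finitely many $\sF(O(t(y),y',r))$ with $|y'-y|\le2b$. These double cones have height at most $2\kappa b\le b/2$, so finitely many repetitions finish the proof.
\end{proof}

Let $Z_x$ be the unitary exchanging the two copies of $\sK_x$ in the doubled system. Define
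\[
Z_x(t):=(\gamma_t\otimes\gamma_t)^{-1}(Z_x),\qquad S(\Lambda,t):=\prod_{x\in\Lambda\cap\Z^s}Z_x(t).
\]
For fixed $t$ the $Z_x(t)$ are commuting self-adjoint unitaries. By \eqref{eq:incl} and \eqref{eq:comm}, $Z_x(t)$ is obtained from $Z_x$ by conjugation with a finite product of unitaries $W_y(t)^*\otimes W_y(t)^*$, in which the points $y$ can be chosen independently of $t$ and at bounded distance from $x$. So there is $\rho$, depending only on $s$, such that $Z_x(t)$ lies in $\sA_t(x,\rho)$ and is a strongly continuous function of the finitely many values $t(y)$, $y\in B(x,\rho)\cap\Z^s$. The construction is covariant under $q\Z^s$. Since $\tau_a(Z_x)=Z_x$, we also have $Z_x(t+a)=\tau_a(Z_x(t))$.

The automorphism $\sigma_t:=\prod_{x\in\Z^s}\Ad Z_x(t)$ of $\bigcup_O\sA(O)$ is the exchange of the two auxiliary lattices, conjugated by $\gamma_t\otimes\gamma_t$. By lemma~\ref{lem:move}, it acts on the fields as the flip, whatever $t$ is:
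\begin{equation}\label{eq:sigma}
\sigma_t(F\otimes1)=1\otimes F,\qquad\sigma_t(1\otimes F)=F\otimes1,\qquad F\in\sF_{\rm loc}.
\end{equation}

Given an internal symmetry $\alpha$, let $\tilde\alpha$ act as $\alpha$ on the first copy of $\sF$ and trivially on the other tensor factors. It maps each $\sA(O)$ onto itself and commutes with $\R\times\Z^s$. We can now give a meaning to \eqref{eq:idea}.

\begin{proposition}\label{prop:start}
For every $L\ge14\rho$, the unitaries
\[
u_\alpha(\Lambda,t):=\tilde\alpha\big(S(\Lambda,t)\big)\,S(\Lambda,t)
\]
form a cut-off family of range $L$ and slope $\kappa$. For $F\in\sF_{\rm loc}$ and all sufficiently large balls $\Lambda$ centred at the origin,
\begin{equation}\label{eq:implement}
u_\alpha(\Lambda,0)^*(F\otimes1)\,u_\alpha(\Lambda,0)=\alpha^{-1}(F)\otimes1.
\end{equation}
\end{proposition}

\begin{proof}
Condition (a) is clear. For (b), let $\Lambda\triangle\Lambda'\subset B(x,L)$, and put $S:=S(\Lambda,t)$ and $S_\triangle:=S(\Lambda\triangle\Lambda',t)$. Then $S(\Lambda',t)=SS_\triangle$, and
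\[
u_\alpha(\Lambda,t)^*u_\alpha(\Lambda',t)=\big(S\,\tilde\alpha(S_\triangle)\,S\big)\,S_\triangle.
\]
By \eqref{eq:comm}, the factors $Z_y(t)$ of $S$ with $|y-x|\ge L+4\rho$ cancel. What remains lies in $\sA_t(x,\frac32L+7\rho)$ and is determined by the data in $B(x,L+5\rho)$. This proves (b).

Let $t,t'$ be as in (c). If $x\notin\Lambda$, they agree on $B(x,\rho)$, so $Z_x(t)=Z_x(t')$. Hence
\[
\sigma_{t'}=\Ad w\circ\sigma_t,\qquad w:=S(\Lambda,t')S(\Lambda,t).
\]
By \eqref{eq:sigma}, $w$ commutes with both copies of $\sF_{\rm loc}$. By irreducibility it acts only on the auxiliary lattices, and so $\tilde\alpha(w)=w$. Since $S(\Lambda,t')=wS(\Lambda,t)=S(\Lambda,t)w^*$, we get
\[
u_\alpha(\Lambda,t')=\tilde\alpha(S(\Lambda,t))\,w^*w\,S(\Lambda,t)=u_\alpha(\Lambda,t).
\]

Finally let $F\in\sF(O)$. For large $\Lambda$, $\Ad S(\Lambda,0)$ agrees with $\sigma_0$ on $\sA(O)$. Then $\Ad\tilde\alpha(S(\Lambda,0))$ maps $F\otimes1$ to $1\otimes\alpha^{-1}(F)$, and $\Ad S(\Lambda,0)$ maps this to $\alpha^{-1}(F)\otimes1$.
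\end{proof}

All the ingredients of the main result are now in place.

\begin{theorem}\label{thm:main}
Let $\sF$ satisfy (i)--(iv), and let a topological group $G$ act continuously on $\sF$ by internal symmetries. Then
\[
G_\omega:=\{g\in G:\omega\circ\alpha_g=\omega\}
\]
is an open subgroup of $G$. In particular, the identity component of $G$ is unbroken, and if $G$ is compact the orbit of the vacuum is finite.
\end{theorem}

\begin{proof}
Fix $L:=\max\{14\rho,L_*\}$. We show that the defect of $u_{\alpha_g}$, as a family of range $L$, tends to zero as $g$ tends to the identity.

By invariance under $\R\times q\Z^s$, in computing the defect we may assume that $\Lambda\subset B(0,2L+q\sqrt s)$ and $t(0)=0$. There are then finitely many possibilities for $\Lambda\cap\Z^s$, and the relevant values of $t$ range over a compact set. So the unitaries $S=S(\Lambda,t)$ lie in a single algebra $\sA(O)$, and the functionals $\varphi_S:=\langle\Omega,\cdot\,S\Omega\rangle$ form a norm compact subset of its predual. Since $\varphi_S(S)=1$,
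\[
d\big(u_{\alpha_g}(\Lambda,t)\big)^2\le2\big|1-\varphi_S(\tilde\alpha_g(S))\big|\le2\|\varphi_S\circ\tilde\alpha_g-\varphi_S\|.
\]
Product functionals span a dense subspace of the predual of $\sA(O)$. Hence the isometries $\varphi\mapsto\varphi\circ\tilde\alpha_g$ converge strongly to the identity, and so uniformly on compact sets. The assertion about the defect follows.

For $g$ in a neighbourhood of the identity the defect is therefore at most $\eps_*$. Proposition~\ref{prop:iterate} and \eqref{eq:implement} give $\omega(\alpha_g^{-1}(F))=\omega(F)$ for all $F\in\sF_{\rm loc}$. Thus the subgroup $G_\omega$ contains a neighbourhood of the identity, and it is open. An open subgroup contains the identity component, and it has finite index if $G$ is compact.
\end{proof}

\begin{remark}
Fermi fields can be included. Let $\sH$ and $\sK$ be $\Z_2$-graded, with $\Omega$, $e$, $W$ and the translations even. Let the net be graded local, and let the symmetries commute with the grading. Read all tensor products and the flips $Z_x$ in the graded sense, and apply section~\ref{sec:cutoff} to the even part of $\sA$. The unitaries $W_x(t)$, $Z_x(t)$ and $w$ are even, so the commutation relations used above still hold and the proof is unchanged.
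\end{remark}

It is known from \cite{BDLR} that locality and the mass gap alone do not imply the theorem. The following examples show that the usual phase space conditions do not help. We call a net \emph{nuclear} \cite{BW,BDF} if for each $O$ there are $c,N>0$ such that the map $F\mapsto e^{-\beta H}F\Omega$ on $\sF(O)$ has nuclear norm at most $\exp(c\beta^{-N})$ for $0<\beta\le1$.

\begin{proposition}\label{prop:examples}
For every $s\ge1$ there are two nuclear nets with the split property, satisfying (i) and (ii), on each of which $\R$ acts continuously by internal symmetries with trivial stabilizer of the vacuum. The first net also satisfies (iii). The second is Poincar\'e covariant, and its symmetries commute with the Poincar\'e group.
\end{proposition}

\begin{proof}
Both nets act on the symmetric Fock space over $\fh=L^2(\R^s)\otimes\ell^2(\mathbb N_0)$. They are built from the canonical time-zero fields $\phi,\pi$ belonging to a one-particle Hamiltonian $h\ge\sqrt2$. Given masses $\mu_n$, put $h_0^2:=\bigoplus_n(-\Delta+\mu_n^2)$, and let $\fh_p$, $p\in\R$, be the scale of Hilbert spaces with norms $\|h_0^p\,\cdot\|$.

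\emph{First net.} Take $\mu_n^2=4\sqrt{n+1}$ and
\[
h^2:=h_0^2+T,\qquad(Tf)_n:=\partial_1f_{n+1}-\partial_1f_{n-1},\qquad f_{-1}:=0.
\]
The operator $T$ is real and symmetric, and $\pm T\le2|\partial_1|\le h_0^2/2$. It maps $\fh_{p+1}$ boundedly into $\fh_p$ for every $p$. So $h$ defines the same scale of spaces as $h_0$.

For a ball $B$, let $\sV(B)$ be the space of finite sequences of the form $f_n=\partial_1^nv_n$, with real $v_n\in C_c^\infty(B)$. Let $\sF(O(0,x,l))$ be generated by the Weyl operators $e^{i(\phi(f)+\pi(g))}$ with $f,g\in\sV(B(x,l))$, and define the other algebras by time translation. Partitions of unity applied to the $v_n$ give (iii). The union of the $\sV(B)$ is dense in the real part of $\fh_{\pm1/2}$, which gives irreducibility.

The test functions evolve in $\fh_{-1/2}\oplus\fh_{1/2}$ according to $\dot f=-h^2g$, $\dot g=f$. In this equation $T$ is a bounded perturbation, and it preserves $\sV(B)$. The unperturbed evolution over a time $a$ maps $\sV(B(x,l))^2$ into $\sV(B(x,l+|a|))^2$. By the Dyson series, the full evolution maps it into the closure of that space. Isotony and locality follow, so (i) and (ii) hold.

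Now put
\[
\zeta_n(x):=\frac{(-4x_1)^n}{\sqrt{n!}},\qquad\ell(f):=\sum_n\int\zeta_nf_n=\sum_n4^n\sqrt{n!}\int v_n.
\]
If $\chi\in C_c^\infty(\R^s)$ is real and equals $1$ near the closure of $B$, then $\chi\zeta$ belongs to every $\fh_p$, and $\ell=\langle\chi\zeta,\cdot\rangle$ on $\sV(B)$. So the substitution $\phi(f)\to\phi(f)+\theta\ell(f)$, $\pi\to\pi$ is implemented on each local algebra by a strongly continuous group $e^{i\theta\pi(\chi\zeta)}$. It defines a continuous action $\alpha_\theta$ of $\R$, and $\omega\circ\alpha_\theta\ne\omega$ for $\theta\ne0$.

The second expression for $\ell$ shows that it is invariant under spatial translations. For time translations, observe that $\mu_n^2\zeta_n+\partial_1\zeta_{n+1}=0$. Hence, on $B$, the $n$-th component of $h^2(\chi\zeta)$ is $-\partial_1^2\zeta_n-\partial_1\zeta_{n-1}$. This is a polynomial in $x_1$ annihilated by $\partial_1^n$, so $h^2(\chi\zeta)$ is orthogonal to the closure of $\sV(B)$. Taking $B$ large enough, we obtain $\frac d{da}\ell(f_a)=-\langle h^2(\chi\zeta),g_a\rangle=0$ along any solution $(f_a,g_a)$ with initial data in some $\sV(B')^2$. Thus the $\alpha_\theta$ are internal symmetries.

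\emph{Second net.} Take $\mu_n^2=2n+2$ and $h=h_0$. Identifying $\ell^2(\mathbb N_0)$ with $L^2(\R,dz)$ through the Hermite functions, we obtain a field $\Phi$ on $\R^{1+s}\times\R$ which obeys
\[
(\Box-\partial_z^2+z^2+1)\Phi=0.
\]
Let $\sF(O)$ be generated by the $e^{i\Phi(f)}$ with real $f\in C_c^\infty(O\times(-1,1))$. This is a Poincar\'e covariant subnet of the tower of free fields with masses $\mu_n$. It is irreducible, because the masses are distinct and no Hermite function vanishes identically on $(-1,1)$.

The function $\zeta=e^{z^2/2}$ is a Poincar\'e invariant solution of the field equation. By finite propagation speed, the shift $\Phi\to\Phi+\theta\zeta$ is implemented on $\sF(O)$ by $e^{i\theta\pi(\chi\zeta)}$, for real $\chi\in C_c^\infty(\R^s\times\R)$ equal to $1$ on a large enough set. This gives the required action.

\emph{Nuclearity and the split property.} In both cases $\sF(O)$ lies in the algebra generated by all time-zero fields in some ball $B$. Let $E_\pm$ project onto the closed span of the vectors $h^{\pm1/2}f$, with $f$ a finite sequence in $C_c^\infty(B)$. By \cite[Theorem 2.1]{BJ}, the nuclear norm in question is at most
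\[
\prod_\pm\det\big(1-|E_\pm e^{-\beta h}|\big)^{-2},
\]
provided the operators $E_\pm e^{-\beta h}$ are of trace class and have norm less than $1$. Their norms are at most $e^{-\beta}$. With $\chi\in C_c^\infty(\R^s)$ equal to $1$ on $B$, we have
\[
e^{-\beta h}E_\pm=\big(e^{-\beta h}h^{\pm1/2}\big)\,\chi\,\big(h^{\mp1/2}E_\pm\big).
\]
The last factor is bounded from $\fh$ to $\fh_{-1/2}$. Since $\mu_n$ grows like a power of $n$, multiplication by $\chi$ is of trace class from $\fh_{-1/2}$ to $\fh_{-p}$ for large $p$. The first factor maps $\fh_{-p}$ to $\fh$ with norm $O(\beta^{-p-1})$. So the product of determinants is at most $\exp(c\beta^{-p-2})$ for $\beta\le1$.

In both nets the translates of any local algebra generate all bounded operators, and the joint spectrum of energy and momentum lies in the cone $p_0\ge|\mathbf p|/\sqrt2$. By the Reeh--Schlieder argument, $\Omega$ is cyclic and separating for the local algebras. In this situation nuclearity implies the split property \cite{BDF}.
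\end{proof}

\section{Summary and outlook}

For additive nets with sharp flips, and in particular for additive invertible nets, we have shown that a spontaneously broken connected symmetry group is incompatible with a mass gap. The action only has to be continuous. Its local generators need not have the vacuum in their domain, and the group need not be a Lie group or locally compact. The first net of proposition~\ref{prop:examples} satisfies all the other hypotheses of the theorem, so (iv) cannot be dropped or weakened to the split property.

The theorem is the spectral form of Goldstone's theorem, as in \cite{KRS}. We have not shown that a broken symmetry produces a massless \emph{particle}, which is known in the presence of a current \cite{ES}. Our iteration uses the gap at each step and gives no information on this point.

Two further questions remain open. The first example is not Lorentz covariant, and additivity is not claimed for the second. We do not know whether the split property suffices for nets which have both properties. It would also be useful to derive (iv) from the split property together with Haag duality for regions of arbitrary topology, in view of the relation between failures of duality and the absence of currents found in \cite{BCM}.

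\appendix
\section{Sharp flips for invertible nets and for the free field}\label{app:flip}

Property (iv) involves only the time-zero algebras, which we denote here by $\sF(B)$, $B$ a ball. We write $B^{+r}$ for the concentric ball whose radius is larger by $r$, and $\sL$ for a lattice of separable type I factors over $\Z^s$, as in section~\ref{sec:main}.

Invertibility in the sense of \cite{JST} provides a second net $\sG$ over $\R^s$, which we represent on a separable Hilbert space $\sH_\sG$, a number $r_0$, and a locally normal isomorphism $\iota$ of $\bigcup_B\sF(B)\vt\sG(B)$ onto $\sL_{\rm loc}$, such that
\begin{equation}\label{eq:inv}
\iota\big(\sF(B)\vt\sG(B)\big)\subset\sL(B^{+r_0}),\qquad\iota^{-1}\big(\sL(B)\big)\subset\sF(B^{+r_0})\vt\sG(B^{+r_0}).
\end{equation}
The case of trivial $\sG$ is called the extended split property there. No covariance of $\iota$ and no dynamics on $\sG$ are required.

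\begin{proposition}
Property (iv) holds
\begin{itemize}
\item[(1)] for every net admitting an isomorphism as in \eqref{eq:inv};
\item[(2)] for the free scalar field of mass $m>0$, in any dimension.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Take $R\ge2r_0\max\{1,1/\eta\}$. Let $Z$ be the unitary exchanging the type I factor $\sL(B(0,R+r_0))$ with a copy $B(\sK_0)$ of it. Put $\sK:=\sH_\sG\otimes\sK_0$ and $W:=(\iota^{-1}\otimes{\rm id})(Z)$. By \eqref{eq:inv}, $W$ belongs to $\sF(O_{2R})\vt B(\sK)$ and satisfies \eqref{eq:flip}. Since $\Ad Z$ maps $\sL(B)$ into $\sL(B)\vt B(\sK_0)$, $\Ad W$ maps $\sF(B)$ into $\sF(B^{+2r_0})\vt B(\sK)$. This gives \eqref{eq:sharp}.

(2) As in \cite{DL,MT}, we obtain the flip from a local rotation of two copies of the field. To keep strict control of supports, we perform the rotation by means of an external potential acting for a short time.

Combine the two real fields into a complex one. Let $R>0$ be arbitrary and put $r:=\eta R$, where we may assume $\eta<1/4$. Choose a real $\vartheta\in C_c^\infty(B(0,2R-2r))$ equal to $\pi/2$ on $B(0,R+r)$, and a real $\nu\in C_c^\infty((0,r/2))$ with integral $1$. Let $\Sigma$ be the map on Cauchy data given by evolving from time $0$ to time $r/2$ with the equation
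\begin{equation}\label{eq:KG}
\big(\partial_0-i\nu(x_0)\vartheta(x)\big)^2f-\Delta f+m^2f=0,
\end{equation}
and then back to time $0$ with the free equation. The map $\Sigma$ is symplectic and enlarges supports by at most $r$. The kernel of $\Sigma-1$ is supported in $B(0,2R-r)\times B(0,2R-r)$. For data supported in $B(0,R)$, the solution of \eqref{eq:KG} is the free solution times $\exp\big(\frac{i\pi}2\int_0^{x_0}\nu\big)$. On such data $\Sigma$ is therefore multiplication by $i$, which sends the first real field to the second.

Let $P_\pm$ be the projections onto data of positive and negative frequency in $H^{1/2}\oplus H^{-1/2}$. By Shale's criterion \cite{Sha}, $\Sigma$ is unitarily implementable if the operators $P_\mp\Sigma P_\pm$ are Hilbert--Schmidt. The free solution with data $P_+f$ has its wave front set in the positive frequency half of the characteristic set. Equation \eqref{eq:KG} has the same principal symbol as the free equation. By propagation of singularities \cite[Theorem 26.1.1]{Hor}, the free solution with data $\Sigma P_+f$ has its wave front set in the same half. Hence $P_-\Sigma P_+f$ is smooth.

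Moreover $P_-\Sigma P_+f=P_-(\Sigma-1)P_+f$, where $(\Sigma-1)P_+f$ has compact support. As $m>0$, the kernel of $P_-$ is smooth and rapidly decreasing away from the diagonal. So $P_-\Sigma P_+$ takes values in Schwartz space. It is continuous into that space by the closed graph theorem, and is therefore Hilbert--Schmidt. The same argument applies to $P_+\Sigma P_-$.

Let $W$ implement $\Sigma$ on $\sH\otimes\sH$, and take $\sK=\sH$. The properties of $\Sigma$ give \eqref{eq:flip} and \eqref{eq:sharp}. Finally, $W$ commutes with all Weyl operators localized outside the closure of $B(0,2R-r)$. By Haag duality for the free field \cite{Ara}, $W\in\sF(O_{2R})\vt\sF(O_{2R})$.
\end{proof}

Property (iv) is preserved by locally normal isomorphisms of time-zero nets. It therefore also holds in interacting models which are locally Fock, such as $(\phi^4)_2$ \cite{GJ}.

\end{document}
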